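# The logarithmic difference lemma: optimal error term, optimal growth condition, and sharp constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a weak-type inequality for $m(r,f(z+c)/f(z))$ that holds for every meromorphic function. It gives the optimal error term in the Halburd–Korhonen lemma. It also gives the optimal growth condition for this quantity to be $o(T(r,f))$ outside a set of finite logarithmic measure. Finally, we prove that every nonconstant meromorphic function satisfies
$$\liminf_{r\to\infty}\frac{m(r,f(z+c)/f(z))}{T(r+|c|,f)-T(r,f)}\le\pi ,$$
and that the constant $\pi$ is best possible.

## 1. Introduction

Throughout, $f$ is a nonconstant meromorphic function in $\mathbb C$, and $c\ne0$. Put
$$m_c(r,f)=m\Big(r,\frac{f(z+c)}{f(z)}\Big),\qquad D_c(r,f)=m_c(r,f)+m_c(r,1/f).$$
We write $|E|$ for Lebesgue measure and $\operatorname{lm}E=\int_E dr/r$. A relation holds *nearly everywhere* (n.e.) if it holds as $r\to\infty$ outside a set of finite logarithmic measure. In this section $T(r)=T(r,f)$.

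### 1.1. Previous results

Halburd and Korhonen [HK, Theorem 2.1] proved that, for $\varepsilon>0$ and $\delta<1$,
$$m_c(r,f)=o\big(T(r+|c|)^{1+\varepsilon}/r^{\delta}\big)\quad\text{n.e.}\tag{1}$$
Independently, Chiang and Feng [CF] obtained the bound $O(r^{\sigma-1+\varepsilon})$ for functions of finite order $\sigma$. Halburd, Korhonen and Tohge [HKT] obtained $o(T(r)/r^{1-\varsigma-\varepsilon})$ n.e. for hyper-order $\varsigma<1$. Korhonen, Tohge, Zhang and Zheng [KTZZ] treated the class $\log T(r)\le r/(\log r)^{2+\nu}$.

The strongest estimates relative to $T(r)$ that I know of appear in Zheng and Korhonen [ZK].

* **(A)** For finite order, $m_c(r,f)\le T(r)(\log r)^{3+\varepsilon}/r$ n.e. This is Theorem A there, credited to [HKT].
* **(B)** If $\log T(r)=o(r/(\log r)^{1+\varepsilon})$, then $m_c(r,f)=o(T(r))$ n.e. More precisely, for $0<\delta<1/2$,
$$m_c(r,f)=O\bigg(\Big(\frac{\log T(r)\,(\log\log T(r))^{1+\varepsilon}}{r}\Big)^{\delta}T(r)\bigg)\quad\text{n.e.}$$
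* **(C)** If the running minimum $\eta(r)$ of $r^{-1}\log T(r)$ tends to $0$, then for $0<\delta<1/2$ we have $m_c(r,f)=O(\eta(r)^\delta T(r))$ outside a set of lower density zero. If $\log T(r)=o(r)$, then $m_c(r,f)=o(T(r))$ outside a set of density zero.

Cao and Xu [CX] give versions in several variables.

### 1.2. New results

**Theorem 1 (weak-type inequality).** There is $r_0=r_0(f,c)$ such that, for all $R\ge r_0$ and $\lambda>0$, both
$$\big|\{r\in[r_0,R]:D_c(r,f)>\lambda\}\big|\quad\text{and}\quad\operatorname{lm}\{r\in[r_0,R]:rD_c(r,f)>\lambda\}$$
are at most $150\,|c|\,T(R+|c|)/\lambda$.

**Theorem 2 (optimal error term).** Let $\psi$ be positive and nondecreasing on $[1,\infty)$.

(a) If $\int^\infty dx/\psi(x)<\infty$, then every $f$ satisfies
$$D_c(r,f)=o\Big(\frac{T(r+|c|)\,\psi(\log T(r+|c|))}{r}\Big)\quad\text{n.e.}\tag{2}$$

(b) If $\int^\infty dx/\psi(x)=\infty$, there is an entire $f$ of finite order such that
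$$\frac{r\,m_c(r,f)}{T(r+|c|)\,\psi(\log T(r+|c|))}\to\infty$$
on a set of infinite logarithmic measure.

**Theorem 3 (optimal growth condition).**

(a) For every $f$ there is $r_1=r_1(f,c)$ such that, for $R\ge r_1$ and $0<\varepsilon\le1$,
$$\big|\{r\in[r_1,R]:D_c(r,f)>\varepsilon T(r)\}\big|\le 410\,|c|\,\varepsilon^{-1}\log T(R).$$

(b) If
$$\int^\infty\frac{\log T(r)}{r^2}\,dr<\infty,\tag{3}$$
then $D_c(r,f)=o(T(r))$ n.e. Moreover, Theorem 2(a) then holds with $T(r)$ in place of $T(r+|c|)$.

(c) Let $\omega$ be positive and nondecreasing, with $\omega(r)/\log r\to\infty$ and $\int^\infty\omega(r)r^{-2}dr=\infty$. Then there is an entire $f$ with $\log T(r)\le\omega(r)$ for all large $r$, and with $m_c(r,f)\ge T(r)$ on a set of infinite logarithmic measure.

**Theorem 4 (sharp constant).** Every nonconstant meromorphic $f$ satisfies
$$\liminf_{r\to\infty}\frac{m_c(r,f)}{T(r+|c|)-T(r)}\le\pi.\tag{4}$$
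If $f$ has lower order $\mu\in(0,\infty)$, then also
$$\liminf_{r\to\infty}\frac{r\,m_c(r,f)}{T(r)}\le\pi\mu|c|.\tag{5}$$

For $f(z)=e^{z/c}$ we have $m_c(r,f)=1$ and $T(r)=r/(\pi|c|)$, so equality holds in both (4) and (5). We do not claim that (5) is sharp for each fixed $\mu\neq1$.

These theorems compare with earlier work as follows.

* Taking $\psi(x)=e^{\varepsilon x}$ in (2) gives (1) at the endpoint $\delta=1$.
* In (A), the factor $(\log r)^{3+\varepsilon}$ becomes $o(\log r\,(\log\log r)^{1+\varepsilon})$. The example for Theorem 2(b) shows that this fails for $\varepsilon=0$.
* In (B), the exponent $\delta<1/2$ becomes $\delta=1$, and the hypothesis is weakened to (3). By Theorem 3(c), even $\log T(r)\le r/\log r$ is not sufficient.
* In (C), every $\delta<1$ is allowed. To see this, apply Theorem 3(a) with $\varepsilon=\eta(R)^\delta$ at radii $R$ where the running minimum is attained.
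* I know of no earlier sharp-constant result of the type (4) or (5).

### 1.3. Tools and credit

We use the Poisson–Jensen formula, the first main theorem, and the convexity of $T$ in $\log r$. Theorem 4 also uses two published facts.

* **(F1)** $T(r,f(z+c))\le(1+o(1))T(r+|c|,f)$ as $r\to\infty$, with no exceptional set. See [GO, Chapter 1] or [KTZZ, §3].
* **(F2)** (Pólya peaks [E].) If $f$ has lower order $\mu\in(0,\infty)$, there are $r_j\to\infty$ with $T(tr_j)\le(1+o(1))t^\mu T(r_j)$, locally uniformly in $t\in(0,\infty)$.

Integral estimates for $|f'/f|$ go back to Fuchs [F]. Subdividing according to the values of $T$ is Borel's device. Integral tests for error terms are familiar from the classical theory [CY]. The use of power weights follows Petrenko [P], and peaks with varying exponents were used by Bergweiler and Bock [BB].

We write $\langle v\rangle_r=\frac1{2\pi}\int_0^{2\pi}v(re^{i\theta})\,d\theta$, and $dA$ denotes area measure.

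## 2. The weak-type inequality

Let $g$ be meromorphic with $g(0)=1$. Put $u=\log|g|$ and $N(r)=N(r,g)+N(r,1/g)$. Jensen's formula gives
$$\langle|u|\rangle_r+N(r)=2T(r,g),\qquad N(r)=\sum_{|a|<r}\log\frac r{|a|},\tag{6}$$
where $a$ runs over the zeros and poles of $g$, with multiplicity.

We split $|g'/g|$ into a part that is controlled on every shifted circle and a part that is integrable up to the boundary.

**Lemma 5.** For each $R>0$ there are functions $H,Z\ge0$ on $|z|<R$ such that $|g'/g|\le H+Z$ and
$$\langle H(\cdot+b)\rangle_r\le\frac{4R\,T(R,g)}{(R-h)^2-r^2}\qquad(|b|\le h,\ r+h<R),\tag{7}$$
$$\frac1{2\pi}\int_{|z|<R}Z\,\frac{dA}{|z|}\le12\,T(R,g).\tag{8}$$
Consequently,
$$\int_{q^2R}^{qR}\langle|g'/g|\rangle_r\,dr\le14\,T(R,g)\qquad(0<q<1).\tag{9}$$

*Proof.* Let $B_a(z)=R(z-a)/(R^2-\bar az)$. Differentiating the Poisson–Jensen formula gives $|g'/g|\le H+Z$ with
$$H(z)=\frac1{2\pi}\int_0^{2\pi}\frac{2R\,|u(Re^{i\phi})|}{|Re^{i\phi}-z|^2}\,d\phi+\sum_{|a|<R}|B_a'(z)|,\qquad Z=\sum_{|a|<R}|B_a'|\Big(\frac1{|B_a|}-1\Big).$$
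We use the identity
$$\langle|\alpha-\beta z|^{-2}\rangle_r=\big||\alpha|^2-|\beta|^2r^2\big|^{-1}.\tag{10}$$
It shows that $|Re^{i\phi}-b-z|^{-2}$ has mean at most $((R-h)^2-r^2)^{-1}$ on $|z|=r$. Also $|B_a'(z)|=R(R^2-|a|^2)/|R^2-\bar az|^2$ and $|R^2-\bar ab|\ge R(R-h)$. Hence
$$\langle|B_a'(\cdot+b)|\rangle_r\le\frac{R(1-|a|^2/R^2)}{(R-h)^2-r^2}\le\frac{2R\log(R/|a|)}{(R-h)^2-r^2}.$$
Now (7) follows from (6).

By scaling, it suffices to prove (8) for $R=1$. In the term belonging to $a$, substitute $z=(a-w)/(1-\bar aw)$. That term contributes
$$\frac1{2\pi}\int_{|w|<1}\frac{1-|w|}{|w|}\,\frac{1-|a|^2}{|1-\bar aw|\,|w-a|}\,dA(w).$$
By $1-|w|\le|1-\bar aw|$, the Cauchy–Schwarz inequality and (10), this is at most
$$(1-|a|^2)\int_0^1\frac{dt}{\sqrt{|t^2-|a|^2|}}\le(1-|a|^2)\Big(\frac\pi2+\log\frac2{|a|}\Big)\le6\log\frac1{|a|}.$$
Summing over $a$ and using (6) proves (8).

Finally, (7) with $h=0$ shows that $H$ contributes at most
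$$2T(R,g)\log\frac{(1+q)^2}{1+q^2}\le2T(R,g)$$
to the integral in (9). Together with (8), this proves (9). ∎

**Proof of Theorem 1.** Write $h=|c|$ and $f=\alpha z^pg$ with $g(0)=1$. The first main theorem gives $|p|\log r\le T(r,f)+O(1)$. So we can choose $r_0\ge\max(1,2h)$ such that
$$|p|\log r\le2T(r,f),\qquad T(r,g)\le3T(r,f)\qquad(r\ge r_0).$$
Integrating along the segments $[z,z+c]$ gives, for $r\ge r_0$,
$$D_c(r,f)\le\frac{2|p|h}r+h\int_0^1\big\langle|(g'/g)(\cdot+tc)|\big\rangle_r\,dt.$$
Apply Lemma 5 with radius $R+h$, and put $X=hT(R+h,f)$. For $r_0\le r<R$ we obtain
$$D_c(r,f)\le\frac{12X}{R-r}+Y(r),\qquad Y(r)=\frac{2|p|h}r+h\int_0^1\langle Z(\cdot+tc)\rangle_r\,dt.$$
Since $|z+tc|\le2|z|$ for $|z|\ge r_0$, translating the area integral in (8) gives
$$\int_{r_0}^RY(r)\,dr\le4X+72X=76X.$$

If $D_c(r,f)>\lambda$, then $R-r<36X/\lambda$ or $Y(r)>2\lambda/3$. By Chebyshev's inequality, the second alternative holds on a set of measure at most $114X/\lambda$.

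If $rD_c(r,f)>\lambda$, then $R/r<1+36X/\lambda$ or $rY(r)>2\lambda/3$. These two sets have logarithmic measure at most $36X/\lambda$ and $114X/\lambda$ respectively. ∎

## 3. The upper bounds in Theorems 2 and 3

Put $h=|c|$ and $T(r)=T(r,f)$. For integers $k\ge k_0$, define $s_k$ by $T(s_k)=e^k$. Here $k_0\ge1$ is so large that $s_{k_0}\ge r_0+h$.

**Proof of Theorem 2(a).** Since $\sum1/\psi(k)<\infty$, there are positive $\varepsilon_k\to0$ with $\sum1/(\varepsilon_k\psi(k))<\infty$. By Theorem 1,
$$rD_c(r,f)\le\varepsilon_ke^k\psi(k)\qquad(s_k-h\le r\le s_{k+1}-h)\tag{11}$$
outside a set of logarithmic measure at most $150eh/(\varepsilon_k\psi(k))$. These measures have a finite sum. On the interval in (11) we have $T(r+h)\ge e^k$, so (2) follows. ∎

**Proof of Theorem 3(a).** Apply Theorem 1 with $R=s_{k+1}-h$ and $\lambda=\varepsilon e^k$, and discard the interval $[s_{k+1}-h,s_{k+1}]$. This gives
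$$\big|\{r\in[s_k,s_{k+1}]:D_c(r,f)>\varepsilon T(r)\}\big|\le h+\frac{150eh}\varepsilon\le\frac{410h}\varepsilon.\tag{12}$$
At most $\log T(R)$ indices $k$ satisfy $s_k\le R$. Sum over these and take $r_1=s_{k_0}$. ∎

**Proof of Theorem 3(b).** By (3),
$$\sum_k\frac1{s_k}=\int_{r_1}^\infty\frac{\#\{k:s_k\le r\}}{r^2}\,dr<\infty.$$
Choose $\delta_k\in(0,1]$ with $\delta_k\to0$ and $\sum1/(\delta_ks_k)<\infty$. By (12), $D_c(r,f)\le\delta_kT(r)$ on $[s_k,s_{k+1}]$ outside a set of logarithmic measure at most $410h/(\delta_ks_k)$. This proves the first assertion.

The set $\bigcup_k[s_k-h,s_k]$ has finite logarithmic measure. Outside it, $T(r)\ge e^k$ on the interval in (11). This proves the second assertion. ∎

## 4. The examples

Replacing $f(z)$ by $f(z/c)$ and rescaling $\omega$, we may assume that $c=1$.

**Lemma 6.** Let $R_j,n_j,p_j$ be positive integers with
$$R_{j+1}\ge4R_j,\qquad n_j\le4R_j,\qquad p_{j+1}\ge p_j,\qquad\sum_jp_j2^{-n_j}<\infty.$$
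Define
$$f(z)=\prod_j\big(1+(z/R_j)^{n_j}\big)^{p_j},\qquad J_j=\{r>0:\ p_{j-1}R_j^3\le p_j(r/R_j)^{n_j}\le p_j/R_j\}.$$
Then $f$ is entire, and the following hold for large $j$.

1. $T(r,f)\le p_jr^2$ for $R_j/2\le r\le R_{j+1}/2$.
2. $J_j\subset(R_j/2,R_j)$, and $\operatorname{lm}J_j=n_j^{-1}\big(\log(p_j/p_{j-1})-4\log R_j\big)^+$.
3. For $r\in J_j$ we have $r\,m_1(r,f)\ge\frac12n_jT(r,f)$ and $T(r+1,f)\le\min\{CT(r,f),\,p_j\}$, where $C$ is independent of $j$.

*Proof.* For $|z|\le R_{j+1}/2$, the factors with index $i>j$ contribute $O(\sum_ip_i2^{-n_i})=O(1)$ to $\log|f|$. In particular, the product converges locally uniformly. On the range in (1), the other factors contribute at most $O(p_jR_j\log r)$ to $\log^+|f|$. This proves (1).

Statement (2) follows from the definition of $J_j$ and from $p_j2^{-n_j}\to0$.

To prove (3), drop the index $j$, let $r\in J_j$, and put $y=p(r/R)^n$. If $\big||z|-r\big|\le1$, then
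$$|z/R|^n\le e^8y/p\le e^8/R.$$
For such $z$ and $i<j$ we have $|z/R_i|\ge3/2$. So the factors with $i<j$ contribute $O(p_{j-1}R\log R)=O(y/R)$ to $\log|f|$. Expanding the logarithm of the $j$th factor gives
$$\log|f(z)|=\operatorname{Re}\,p(z/R)^n+O(y/R).$$
Hence $T(r,f)\sim y/\pi$ and $T(r+1,f)=O(y)=O(p/R)$. This gives the bounds for $T(r+1,f)$.

Let $Q(z)=pR^{-n}((z+1)^n-z^n)$. On $|z|=r$, the $(n-1)$st Fourier coefficient of $\operatorname{Re}Q$ is $ny/(2r)$. Therefore
$$\langle(\operatorname{Re}Q)^+\rangle_r=\tfrac12\big(\langle|\operatorname{Re}Q|\rangle_r+Q(0)\big)\ge\frac{ny}{4r}.$$
Since $n_j\to\infty$, we get $r\,m_1(r,f)\ge(\frac14-o(1))ny\ge\frac12nT(r,f)$. ∎

**Proof of Theorem 2(b).** Take $R_j=2^{2^j}$, $p_j=R_j^{10}$ and $x_j=\log R_j$. Since $\psi$ is monotone, $\sum x_j/\psi(10x_j)=\infty$. Choose $K_j\to\infty$ so slowly that $\sum x_j/(K_j\psi(10x_j))=\infty$. Put
$$\nu_j=\big\lceil\max\{20x_j,\ K_j\psi(10x_j)\}\big\rceil,\qquad n_j=\min(\nu_j,R_j).$$
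For large $j$ we have $n_j\ge20x_j$, so $p_j2^{-n_j}\le R_j^{-3}$. Thus Lemma 6 applies, and its first statement shows that $f$ has order at most $12$.

The series $\sum x_j/\nu_j$ diverges, while its terms with $\nu_j>R_j$ have a finite sum. Since $\operatorname{lm}J_j=x_j/n_j$, the union of the $J_j$ with $n_j=\nu_j$ has infinite logarithmic measure. On these intervals,
$$r\,m_1(r,f)\ge\frac{K_j}{2C}\,T(r+1,f)\,\psi(\log T(r+1,f)).\qquad∎$$

**Proof of Theorem 3(c).** Take
$$R_j=4^j,\qquad n_j=4R_j,\qquad b_j=\min\{\tfrac12\omega(R_j/2),R_j\},\qquad p_j=\lfloor e^{b_j}\rfloor.$$
Then $p_j2^{-n_j}\le(e/16)^{R_j}$, so Lemma 6 applies. For large $r$ it gives
$$\log T(r,f)\le\tfrac12\omega(r)+2\log r\le\omega(r).$$
For large $j$ it also gives $m_1(r,f)\ge T(r,f)$ on $J_j$.

The hypothesis on $\omega$ implies $\sum4^{-j}b_j=\infty$. Summation by parts now yields
$$\sum_{j=2}^K\operatorname{lm}J_j\ge\frac14\sum_{j=2}^K4^{-j}\log\frac{p_j}{p_{j-1}}-O(1)\ge\frac3{16}\sum_{j=2}^K4^{-j}\log p_j-O(1)\to\infty.\qquad∎$$

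## 5. A weighted inequality

The constant in Theorem 4 comes from a real-variable inequality. Let $\rho>0$. For a real function $v$ of $z=x+iy$, write $v_x^+=\max(\partial v/\partial x,0)$ and define
$$\mathcal P=\int_0^\infty\langle v_x^+\rangle_r\,r^{-\rho}dr,\qquad\mathcal M=\rho\int_0^\infty\langle|v|\rangle_r\,r^{-\rho-1}dr,\qquad\mathcal N=\frac1\rho\int|a|^{-\rho}\,d|\nu|(a),$$
where $\nu=\Delta v/(2\pi)$.

**Proposition 7.** Suppose that $v\in W^{1,1}$ has compact support in $\mathbb C\setminus\{0\}$ and that $\Delta v$ is a finite signed measure. Then, for every $\rho>0$,
$$\mathcal P\le\frac\pi2(\mathcal M+\mathcal N).$$

*Proof.* By mollification we may assume that $v$ is smooth. Then
$$v(z)=\int\log|z-a|\,d\nu(a),\qquad v_x(z)=\int\operatorname{Re}\frac1{z-a}\,d\nu(a).$$
Put $\gamma(r)=\langle v_x\rangle_r$. Since $v_x(0)=0$,
$$\gamma(r)=-\int_{|a|>r}\operatorname{Re}\frac1a\,d\nu(a)=\int_{|a|<r}\operatorname{Re}\frac1a\,d\nu(a).\tag{13}$$
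We prove two estimates for $\mathcal P$ and then combine them.

**Step 1: an estimate for all $\rho$.** Let $V(\zeta)=v(e^\zeta)$. Differentiating Green's representation at the centre of a disc of radius $d$ gives
$$|\nabla V(\zeta)|\le\frac1{\pi d}\int_0^{2\pi}|V(\zeta+de^{i\phi})|\,d\phi+\frac1{2\pi}\int_{|w|<d}\Big(\frac1{|w|}-\frac{|w|}{d^2}\Big)|\Delta V(\zeta+w)|\,dA(w).$$
Take $d=\sqrt2/\rho$, multiply by $e^{-\rho\operatorname{Re}\zeta}/(2\pi)$, and integrate over a period strip of $V$. With
$$I_0(t)=\frac1{2\pi}\int_0^{2\pi}e^{t\cos\phi}\,d\phi=\sum_{n\ge0}\frac{(t^2/4)^n}{n!^2},$$
the result is
$$\int_0^\infty\langle|\nabla v|\rangle_r\,r^{-\rho}dr\le\sqrt2\,I_0(\sqrt2)\,\mathcal M+\mathcal N\int_0^{\sqrt2}\Big(1-\frac{t^2}2\Big)I_0(t)\,dt.$$
We have $I_0(\sqrt2)<1.567$. By convexity in $t^2$, it follows that $I_0(t)\le1+0.3t^2$ on $[0,\sqrt2]$. So the right side is at most $2.22\,\mathcal M+1.06\,\mathcal N$.

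Since $v_x^+\le\frac12(|\nabla v|+v_x)$, we obtain
$$\mathcal P\le1.11\,\mathcal M+0.53\,\mathcal N+\tfrac12\Gamma,\qquad\Gamma=\int_0^\infty\gamma(r)r^{-\rho}dr.\tag{14}$$
Integration by parts gives $\Gamma=(\rho+1)\int_0^\infty\langle v\cos\theta\rangle_r\,r^{-\rho-1}dr$. This identity and the last expression in (13) give, respectively,
$$\Gamma\le\frac{\rho+1}\rho\,\mathcal M,\qquad\text{and}\qquad\Gamma\le\frac\rho{\rho-1}\,\mathcal N\quad\text{if }\rho>1.\tag{15}$$

**Step 2: the oscillating part of $v_x$.** In Steps 2 and 3 we assume $0<\rho\le4/3$. For $|z|=r$ put $q=q(r,a)=\min(r/|a|,|a|/r)$. By (13),
$$v_x(z)-\gamma(r)=\int\kappa(z,a)\,d\nu(a),\qquad\kappa=\pm\operatorname{Re}\Big(\frac1a\,\frac w{1-w}\Big).$$
Here $w=a/z$ with the plus sign if $|a|<r$, and $w=z/a$ with the minus sign if $|a|>r$.

The function $\kappa(\cdot,a)$ has mean zero on $|z|=r$. Since $w/(1-w)$ is a Möbius map, $\kappa$ is positive on a single arc. Its integral over that arc is at most
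$$|a|^{-1}\,|\log(1-w_1)-\log(1-w_2)|,$$
where $w_1,w_2$ correspond to the endpoints and $|w_1|=|w_2|=q$.

In the right half-plane, the hyperbolic metric $|d\zeta|/\operatorname{Re}\zeta$ dominates $|d\log\zeta|$. The disc $|\zeta-1|\le q$ has hyperbolic diameter $\log\frac{1+q}{1-q}$. Hence
$$\langle\kappa^+\rangle_r=\langle\kappa^-\rangle_r\le\frac1{2\pi|a|}\log\frac{1+q}{1-q}=\frac1{\pi|a|}\sum_{k\text{ odd}}\frac{q^k}k.$$
Furthermore,
$$\int_0^\infty q^kr^{-\rho}dr=\frac{2k\,|a|^{1-\rho}}{k^2-(1-\rho)^2}\le\frac{2|a|^{1-\rho}}{k\rho(2-\rho)}.$$
Using $\sum_{k\text{ odd}}k^{-2}=\pi^2/8$, we conclude that
$$\int_0^\infty\big\langle(v_x-\gamma(r))^+\big\rangle_r\,r^{-\rho}dr\le\frac\pi{4(2-\rho)}\,\mathcal N.\tag{16}$$

**Step 3: the mean of $v_x$.** We compare $\gamma$ with
$$S(r)=\frac\pi{2r}\langle v\,\operatorname{sgn}\cos\theta\rangle_r.$$
For $0<t\le1$,
$$\int_0^\infty|S(r/t)|\,r^{-\rho}dr\le\frac\pi2\,\frac{t^{1-\rho}}\rho\,\mathcal M.\tag{17}$$
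Write $\alpha=\arg a$. We have the Fourier series
$$\log|re^{i\theta}-a|=\log\max(r,|a|)-\sum_{k\ge1}\frac{q^k}k\cos k(\theta-\alpha),$$
$$\operatorname{sgn}\cos\theta=\frac4\pi\sum_{k\text{ odd}}\frac{(-1)^{(k-1)/2}}k\cos k\theta.$$
They give
$$S(r)=-\frac1r\int\sum_{k\text{ odd}}\frac{(-1)^{(k-1)/2}}{k^2}\,q^k\cos k\alpha\;d\nu(a).$$
The term $k=1$ equals $-\int\operatorname{Re}(1/a)\min(1,|a|^2/r^2)\,d\nu(a)$, which we compare with the first expression in (13). For $k\ge3$ we use $\int_0^\infty q^kr^{-\rho-1}dr=2k|a|^{-\rho}/(k^2-\rho^2)$. The result is
$$\int_0^\infty|\gamma(r)-S(r/t)|\,r^{-\rho}dr\le\rho\,\big(J(t)+t^{1-\rho}\sigma\big)\,\mathcal N,\tag{18}$$
where
$$J(t)=\int_t^1\Big(1-\frac{t^2}{r^2}\Big)r^{-\rho}dr+\frac{t^2}{1+\rho},\qquad\sigma=\sum_{k\ge3\text{ odd}}\frac2{k(k^2-\rho^2)}.$$
At $\rho=1$ the last sum equals $\frac32-2\log2$. For $k\ge3$ and $\rho\le4/3$ we have $k^2-\rho^2\ge\frac{65}{72}(k^2-1)$. Therefore $\sigma\le\frac{72}{65}(\frac32-2\log2)<0.13$.

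Adding (16), (17) and (18) gives
$$\mathcal P\le\frac\pi2\,\frac{t^{1-\rho}}\rho\,\mathcal M+\Big(\frac\pi{4(2-\rho)}+\rho J(t)+0.13\,\rho\,t^{1-\rho}\Big)\mathcal N.\tag{19}$$

**Step 4: conclusion.**

*Case $0<\rho<1$.* In (19) take $t=\rho^{1/(1-\rho)}$. Then $t\le1/e$ and $t^{1-\rho}=\rho$, and a direct computation gives $J(t)=(1+2t^2)/(1+\rho)$. The coefficient of $\mathcal M$ is exactly $\pi/2$. The coefficient of $\mathcal N$ is at most
$$\frac\pi4+\frac{1+2e^{-2}}2+0.13<1.56<\frac\pi2.$$

*Case $1\le\rho\le4/3$.* By (14) and (15), $\mathcal P\le2.11\,\mathcal M+0.53\,\mathcal N$. Multiply this by $\rho-1$, multiply (19) with $t=1$ by $2-\rho$, and add. The resulting coefficient of $\mathcal M$ is
$$\frac\pi2-(\rho-1)\Big(\frac\pi\rho-2.11\Big)\le\frac\pi2.$$
Since $\rho(2-\rho)\le1$, the coefficient of $\mathcal N$ is at most
$$\frac\pi4+\frac1{1+\rho}+0.13+0.53(\rho-1).$$
This expression increases with $\rho$ and is less than $1.53$ at $\rho=4/3$.

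*Case $\rho\ge4/3$.* Averaging the two bounds in (15) gives $\frac12\Gamma\le\frac7{16}\mathcal M+\mathcal N$. Then (14) gives $\mathcal P\le1.55\,\mathcal M+1.53\,\mathcal N$. ∎

We next localize Proposition 7, uniformly in $\rho$. Let $g$ be meromorphic with $g(0)=1$, and let $u=\log|g|$. Given $r_*,\rho>0$, define
$$r(s)=r_*e^{s/\rho},\qquad w(r)=(r/r_*)^{-\rho},\qquad W(L)=\int_{-L}^LT(r(s),g)\,e^{-s}ds.$$
Thus $w(r(s))=e^{-s}$. Since $T$ is nondecreasing,
$$T(r(s),g)\,e^{-s}\le e\int_s^{s+1}T(r(\xi),g)\,e^{-\xi}d\xi.\tag{20}$$

**Lemma 8.** There is an absolute constant $C$ such that, for all $L\ge1$,
$$\int_{r(-L-3)}^{r(L+3)}\langle u_x^+\rangle_r\,w(r)\,dr\le\pi W(L)+C\big(W(L+6)-W(L)\big).$$

*Proof.* By scaling we may take $r_*=1$. Put $\Omega=W(L+6)-W(L)$. Choose a smooth function $\chi(s)$ with values in $[0,1]$, equal to $1$ for $|s|\le L+3$ and to $0$ for $|s|\ge L+4$. We may require $\chi'$ and $\chi''$ to be bounded by absolute constants.

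Apply Proposition 7 to $v=\chi(\rho\log|z|)\,u$. The integral in the lemma is at most $\mathcal P$, and
$$\mathcal M=\int\chi\,\langle|u|\rangle_{r(s)}\,e^{-s}ds.$$
We have
$$\Delta v=\chi\Delta u+2\rho r^{-1}\chi'u_r+\rho^2r^{-2}\chi''u.$$
Let $n(r)$ count the zeros and poles of $g$ in $|z|\le r$. Then
$$\mathcal N\le\frac1\rho\int\chi e^{-s}\,dn(r(s))+2\int|\chi'|\,\langle|g'/g|\rangle_r\,w\,dr+\int|\chi''|\,\langle|u|\rangle_{r(s)}\,e^{-s}ds.$$

The third term is $O(\Omega)$ by (6).

For the second term, apply (9) with $q=e^{-1/\rho}$, once with $R=r(L+5)$ and once with $R=r(-L-2)$. By (20), this term is also $O(\Omega)$.

For the first term, note that $\frac d{ds}N(r(s))=n(r(s))/\rho$. Two integrations by parts show that this term equals
$$\int(\chi e^{-s})''N(r(s))\,ds=\int\chi N(r(s))\,e^{-s}ds+O(\Omega).$$

By (6) we conclude that $\mathcal M+\mathcal N\le2W(L)+O(\Omega)$. All implied constants are absolute. ∎

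## 6. Proof of Theorem 4

Replacing $f(z)$ by $f(cz)$, we may assume that $c=1$. Write $F(r)=T(r,f)$.

**Step 1: reductions.** If $f$ is rational of degree $d$, then $m_1(r,f)\le(d+o(1))/r$. Also $F(r)=d\log r+O(1)$, so convexity gives $F(r+1)-F(r)\sim d/r$. Hence (4) holds.

Suppose that $F(r+1)>2F(r)$ for arbitrarily large $r$. At those radii, (F1) gives
$$m_1(r,f)\le(1+o(1))F(r+1)+F(r)\le(3+o(1))\big(F(r+1)-F(r)\big).$$
Since $3<\pi$, (4) holds again.

We may therefore assume that $f$ is transcendental and that
$$F(r+1)\le2F(r)\quad\text{for all large }r.\tag{21}$$
Write $f=\alpha z^pg$ with $g(0)=1$. From now on $T(r)=T(r,g)$ and $u=\log|g|$. Then $T\sim F$ and $m_1(r,f)\le m_1(r,g)+O(1/r)$. Since $f$ is transcendental, convexity gives $r(F(r+1)-F(r))\to\infty$. So the term $O(1/r)$ is negligible, and it suffices to estimate $m_1(r,g)$.

**Step 2: peaks.** For $\delta>0$ and $B>1$, consider $\log r+BT(r)^{-\delta}$ on $(0,\infty)$. We have $T(r)>0$ for $r>0$, and $T(r)=O(r)$ as $r\to0$. So this function tends to $+\infty$ at both ends and attains its minimum at some $r_*$.

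For fixed $\delta$, we have $r_*\to\infty$ as $B\to\infty$. Indeed, on any interval $(0,K]$ the function is at least $(B-1)T(K)^{-\delta}-O(1)$. For large $B$, this exceeds its value at a fixed point $K'$ with $T(K')>T(K)$.

Put $\rho=T(r_*)^\delta/(B\delta)$. Minimality of $r_*$ gives
$$T(r_*e^{s/\rho})\le(1-\delta s)^{-1/\delta}\,T(r_*)\qquad(s<1/\delta).$$
Letting $\delta\to0$, with $B$ sufficiently large for each $\delta$, we obtain $r_j\to\infty$ and $\rho_j>0$ such that
$$T(r_je^{s/\rho_j})\le(1+o(1))\,e^s\,T(r_j)\quad\text{locally uniformly in }s\in\mathbb R.\tag{22}$$
Let $r_j(s)$, $w_j$ and $W_j$ be the functions of Lemma 8 for the pair $(r_j,\rho_j)$.

Since $e^{-0.8}<1/2$, (21) and (22) give $T(r_j(-0.8))<T(r_j-1)$ for large $j$. Hence $e^{-0.8/\rho_j}<1-1/r_j$, and so $\rho_j<0.8\,r_j$. Passing to a subsequence, we may assume that
$$\rho_j/r_j\to\tau\in[0,0.8],$$
and that $\rho_j$ is either bounded or tends to infinity.

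**Step 3: choice of an interval.** Fix $0<\varepsilon<1/3$. We have $W_j(1)\ge T(r_j)/2$. By (22), $W_j(L)\le4L\,T(r_j)$ for each fixed $L$ and all large $j$.

Choose an integer $K$ with $(1+\varepsilon)^K>8(6K+1)$. For large $j$, the inequality $W_j(L+6)>(1+\varepsilon)W_j(L)$ cannot hold for all of $L=1,7,\dots,6K-5$. So, along a further subsequence, there is a fixed $L\ge1$ with
$$W_j(L+6)\le(1+\varepsilon)W_j(L).\tag{23}$$

Choose $A_j\to\infty$ so slowly that $T(A_j+1)=o(T(r_j))$. Put
$$a_j=\max\{r_j(-L-2),A_j\},\qquad a_j'=\max\{r_j(-L-1),A_j+1\},\qquad b_j=r_j(L).$$
Then $a_j\to\infty$, and $a_j<a_j'<b_j$ for large $j$.

We have $\rho_j/r\to\tau$ uniformly on $[a_j-1,b_j+1]$. If $\rho_j$ is bounded, this holds because $\tau=0$ and $a_j\to\infty$. If $\rho_j\to\infty$, it holds because $r/r_j\to1$ uniformly on that interval.

In particular, $ds/dr=\rho_j/r<1$ on this interval for large $j$. Therefore
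$$[a_j-1,b_j+1]\subset[r_j(-L-3),r_j(L+3)],\qquad a_j+1\le a_j'.$$
Moreover, uniformly for $r\in[a_j-1,b_j+1]$ and $0\le t\le1$,
$$w_j(r-t)=(e^{\tau t}+o(1))\,w_j(r).\tag{24}$$
Put $\beta=\int_0^1e^{\tau t}dt$.

**Step 4: the numerator.** We have
$$m_1(r,g)\le\int_0^1\langle u_x^+(\cdot+t)\rangle_r\,dt.$$
Multiply by $w_j(r)$ and integrate over $[a_j,b_j]$. For each $t$, the right side becomes an area integral with the radially decreasing weight $w_j(|z|)/(2\pi|z|)$. Substitute $\zeta=z+t$, and use $|z|\ge|\zeta|-t$ and (24). This gives
$$\int_{a_j}^{b_j}m_1(r,g)\,w_j\,dr\le(\beta+o(1))\int_{a_j-1}^{b_j+1}\langle u_x^+\rangle_r\,w_j\,dr.$$
By Lemma 8 and (23),
$$\int_{a_j}^{b_j}m_1(r,g)\,w_j\,dr\le(\beta+o(1))(\pi+C\varepsilon)\,W_j(L).\tag{25}$$

**Step 5: the denominator.** The function $F$ is nondecreasing and locally absolutely continuous. By (24),
$$\int_{a_j}^{b_j}\big(F(r+1)-F(r)\big)w_j\,dr=\int_0^1\!\int_{a_j+t}^{b_j+t}F'(r)\,w_j(r-t)\,dr\,dt\ge(\beta-o(1))\int_{a_j'}^{b_j}F'w_j\,dr.$$
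Integration by parts gives
$$\int_{a_j'}^{b_j}F'w_j\,dr\ge\rho_j\int_{a_j'}^{b_j}Fw_j\,\frac{dr}r-F(a_j')\,w_j(a_j').$$
Radii below $A_j+1$ contribute at most $e^LT(A_j+1)=o(W_j(L))$ to $W_j(L)$. Since $F\sim T$, it follows that
$$\rho_j\int_{a_j'}^{b_j}Fw_j\,\frac{dr}r\ge(1-o(1))\,W_j(L).\tag{26}$$

It remains to bound $F(a_j')w_j(a_j')$. If $a_j'=A_j+1$, this term is at most $e^{L+1}F(A_j+1)=o(W_j(L))$. If $a_j'=r_j(-L-1)$, it is at most $(e\varepsilon+o(1))W_j(L)$, by (20) and (23). Hence
$$\int_{a_j}^{b_j}\big(F(r+1)-F(r)\big)w_j\,dr\ge(\beta-o(1))(1-e\varepsilon)\,W_j(L).\tag{27}$$

The same factor $\beta$ appears in (25) and (27). Since $a_j\to\infty$, comparing them gives
$$\liminf_{r\to\infty}\frac{m_1(r,g)}{F(r+1)-F(r)}\le\frac{\pi+C\varepsilon}{1-e\varepsilon}.$$
Letting $\varepsilon\to0$ proves (4).

**Step 6: finite lower order.** Suppose that $0<\mu<\infty$. Then $f$ is transcendental, and (F2) applied to $g$ gives (22) with $\rho_j=\mu$. Thus $\tau=0$ and $\beta=1$. Assumption (21) was used only to bound $\tau$, so it is not needed here.

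Steps 3–5 apply unchanged. Comparing (25) with (26) gives
$$\liminf_{r\to\infty}\frac{r\,m_1(r,g)}{F(r)}\le(\pi+C\varepsilon)\mu.$$
Since $r\,m_1(r,f)\le r\,m_1(r,g)+O(1)$, letting $\varepsilon\to0$ proves (5). ∎
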